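\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[top=25mm,right=30mm,bottom=25mm,left=30mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\renewcommand{\Pr}{\mathbf{P}}

\newtheorem{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

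\title[Products of normal subsets and derangements: short proofs]
{Products of normal subsets and derangements:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20D06; Secondary 20B15, 20C30, 20G40}

\begin{abstract}
Larsen, Shalev and Tiep decided, for several families of finite simple groups, whether the product of two normal subsets of positive density must contain every non-trivial element. They also showed that two derangements suffice to express any element of a large simple transitive permutation group.

We give short proofs of both theorems. For the second, the case-by-case study of unipotent characters of classical groups is replaced by linear algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many problems about finite simple groups, among them Thompson's conjecture and the Waring problem for word maps \cite{LS1,LST1}, ask whether a product of two normal subsets covers the group. Larsen, Shalev and Tiep \cite{LST2} (see also \cite{LST3,LST4}) investigated how much can be deduced from the sizes of the two subsets alone.

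The \emph{density} of $S\subseteq G$ is $|S|/|G|$, and $N_{S,T}(g)$ denotes the number of pairs $(s,t)\in S\times T$ with $st=g$. Fix $\e>0$. Let $G$ run through a family of non-abelian finite simple groups, and let $S,T\subseteq G$ be normal subsets of density at least $\e$. The following questions are posed in \cite{LST2}.

\begin{quest}\label{Weak}
Is $G\smallsetminus\{e\}\subseteq ST$ once $|G|$ is large in terms of $\e$?
\end{quest}

\begin{quest}\label{Strong}
Is $N_{S,T}(g)=(1+o(1))|S|\,|T|/|G|$ as $|G|\to\infty$, uniformly in $g\ne e$?
\end{quest}

\begin{quest}
Do the answers change if one requires $S=T$?
\end{quest}

The first main theorem of that paper answers them as follows.

\begin{thmA}
\begin{enumerate}[\rm(i)]
\item Questions \ref{Weak} and \ref{Strong} have negative answers for the alternating groups and for the projective special linear groups, hence for the family of all finite simple groups.
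\item For alternating groups, Question \ref{Strong} has a negative answer even when $S=T$.
\item For alternating groups, Question \ref{Weak} has a positive answer when $S=T$.
\item For groups of Lie type of bounded rank, both questions have positive answers.
\end{enumerate}
\end{thmA}

The original proof of part (iv) uses algebraic geometry. Skresanov \cite{Sk} showed that it follows quickly from Gluck's character bound; we repeat his argument and claim no improvement on it. Part (iii) is deduced in \cite{LST2} from a covering theorem for conjugacy classes which rests on the sharp character bounds of \cite{LS2}. (See \cite{LS1,KLMS} for other such covering theorems.) Our proof of it is elementary.

An important normal subset of a transitive permutation group $G$ is the set $\cD(G)$ of its derangements, the elements without fixed points. Fulman and Guralnick \cite{FG1,FG2,FG3} proved the conjecture of Boston and Shalev that the density of $\cD(G)$ is bounded away from zero when $G$ is simple. The second main theorem of \cite{LST2} is our principal concern.

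\begin{thmB}
There is a constant $N$ such that $\cD(G)^2=G$ for every finite simple transitive permutation group $G$ with $|G|\ge N$.
\end{thmB}

Burness and Fusari \cite{BF} have removed the condition on $|G|$ for several families of actions. Density alone cannot give Theorem B: Sheinfeld \cite{Sh} has constructed inverse-closed normal subsets of $\PSL_n(5)$, of density bounded away from zero, whose squares are not the whole group.

The difficulty lies in the classical groups of large rank over small fields. For these, \cite{LST2} selects pairs of maximal tori suited to each type of group and each action, and estimates the characters which vanish on neither. This involves Deligne--Lusztig theory, Lusztig's symbols, character levels, earlier theorems on products of classes, and a computer calculation.

We keep three of the general results used there: the Fulman--Guralnick estimates, Gluck's bound, and the bound of \cite{LST1} for character ratios in terms of support. (Like the original, our proof depends on the classification of finite simple groups.) Applying the Cauchy--Schwarz inequality to the whole set $\cD(G)$ leaves only elements $g$ of bounded support. Up to a scalar, such a $g$ acts on a subspace $W$ of bounded dimension and is trivial on a complement. Suppose that $a$ is an isometry of $W$ such that neither $a$ nor $ga$ has eigenvalue $1$, and consider the twisted shift
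$$x(w_1,\ldots,w_m)=(aw_m,w_1,\ldots,w_{m-1})$$
on $m$ copies of $W$. Then $gx$ is the same shift twisted by $ga$, so neither $x^m$ nor $(gx)^m$ has eigenvalue $1$. If $m$ is sufficiently divisible, then neither $x$ nor $gx$ can stabilize a small non-zero subspace. This construction serves all the classical groups, with one extra line needed for odd-dimensional orthogonal spaces. The division by support, and the padding of a factorization by a block and its inverse, are taken from \cite{LST1,LST2}.

Section 2 contains the Cauchy--Schwarz estimate and part (iv) of Theorem A. Parts (i) and (ii) are proved in Section 3, and part (iii) in Section 4. Section 5 consists of three lemmas in linear algebra, from which Theorem B is deduced in Section 6.

\section{Character ratios and groups of bounded rank}

For an element $g$ of a finite group $G$, put
$$\rho(g)=\max_{1\ne\chi\in\Irr(G)}\frac{|\chi(g)|}{\chi(1)}.$$
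Part (i) of the next lemma is the mixing inequality used in \cite{Sk}. Part (ii) is its one-sided version, in the manner of Hoffman's eigenvalue bound.

\begin{lem}\label{mixing}
Let $S,T$ be normal subsets of $G$ of densities $\alpha,\beta>0$, and let $g\in G$.
\begin{enumerate}[\rm(i)]
\item We have $\bigl|N_{S,T}(g)/|G|-\alpha\beta\bigr|\le\rho(g)\sqrt{\alpha\beta}$.
\item If $\mathrm{Re}\,\chi(g)/\chi(1)\ge-\alpha$ for all $\chi\in\Irr(G)$, then $g\in SS^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the indicator functions of $S$ and $T$ as $\sum a_\chi\chi$ and $\sum b_\chi\chi$. The orthogonality relations give $a_1=\sum|a_\chi|^2=\alpha$, $b_1=\sum|b_\chi|^2=\beta$, and
$$\frac{N_{S,T}(g)}{|G|}=\alpha\beta+\sum_{\chi\ne1}a_\chi b_\chi\frac{\chi(g)}{\chi(1)}.$$
Part (i) follows by Cauchy--Schwarz. In (ii), take $T=S^{-1}$, so that $b_\chi=\overline{a_\chi}$. The real part of the right side is then at least $\alpha^2-\alpha(\alpha-\alpha^2)>0$.
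\end{proof}

\begin{thm}[Gluck \cite{Gl}]\label{gluck}
There is an absolute constant $c$ such that $\rho(g)\le cq^{-1/2}$ for every element $g\neq e$ of every finite simple group of Lie type over $\F_q$.
\end{thm}

\begin{proof}[Proof of Theorem A(iv)]
By Lemma \ref{mixing}(i) and Theorem \ref{gluck}, for $g\ne e$ the ratio of $N_{S,T}(g)$ to $|S|\,|T|/|G|$ differs from $1$ by at most $c/(\e\sqrt q)$. In bounded rank, $q\to\infty$ as $|G|\to\infty$.
\end{proof}

\section{Counterexamples in $\AAA_n$ and $\PSL_n(q)$}

The examples below are adapted from \cite[\S\S5--6]{LST2}, with moment estimates in place of enumeration.

\begin{proof}[Proof of Theorem A(i)]
Let $n\ge12$. Let $G$ be either $\AAA_n$ or $\SL_n(q)=\PSL_n(q)$, where $q$ is fixed and $\gcd(n,q-1)=1$. Write $d(x)$ for the number of fixed points of $x\in G$, respectively the dimension of its fixed space, and put
$$S=\{x\mid d(x)\le1\},\qquad T=\{x\mid d(x)\ge5\}.$$
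If $g$ is a $3$-cycle, respectively a transvection, then $d(gt^{-1})\ge d(t)-3\ge2$ for all $t\in T$. Hence $g\notin ST$.

On average an element of $G$ fixes one point, respectively one non-zero vector, so $S$ has density at least $1/2$. Let $Y$ be the set of $5$-tuples of distinct points, respectively independent vectors, and let $f(x)$ count the fixed points of $x$ on $Y$. The mean of $f$ is $1$, and the mean of $f^2$ is the number $r$ of orbits on $Y\times Y$. An orbit is determined by the equalities, respectively linear relations, among ten entries, so $r$ is bounded independently of $n$. By Cauchy--Schwarz, $T=\{x\mid f(x)>0\}$ has density at least $1/r$.
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
Let $S$ be the set of derangements of $\AAA_n$ in its natural action, $n\ge5$. As $\AAA_n$ is $3$-transitive, the Bonferroni inequalities place the density of $S$ between $1/3$ and $1/2$. Let $g$ be a $3$-cycle and let $s\in S$ be uniformly random. Then $s^{-1}g\in S$ unless $s(i)=g(i)$ for one of the three points $i$ moved by $g$. By symmetry, each of these events has probability $1/(n-1)$. Thus
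$$N_{S,S}(g)\ge(1-o(1))|S|\ge(2-o(1))\frac{|S|^2}{|\AAA_n|}.\qedhere$$
\end{proof}

\section{Alternating groups}

The following lemma is a very weak form of known bounds \cite{LS2}. We prove it from the classical formula for a character in terms of a Young symmetrizer, a tool also used for character estimates in \cite{FS}.

\begin{lem}\label{young}
As $m\to\infty$, we have $\chi(g)/\chi(1)\to0$ uniformly over derangements $g\in\SSS_m$ and non-linear $\chi\in\Irr(\SSS_m)$.
\end{lem}

\begin{proof}
Let $\chi$ correspond to the partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$. Transposing $\lambda$ does not change $|\chi|$, so we may assume $2\le\ell\le\lambda_1$. Let $\SSS_m$ permute the boxes of $\lambda$, with row group $R$ and column group $C$. The Young symmetrizer $\sum_{r\in R,\,c\in C}\sgn(c)\,rc$ is $m!/\chi(1)$ times a primitive idempotent belonging to $\chi$. The average of its conjugates is therefore $\sum_x\chi(x^{-1})x/\chi(1)$, since both elements are central and have the same trace in each irreducible representation. As $R\cap C=1$, comparing coefficients gives
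$$\frac{|\chi(g)|}{\chi(1)}\le\Pr(\pi\in RC),$$
where $\pi$ is a uniformly random conjugate of $g$. Note that an element of $RC$ sends distinct boxes of a column to distinct rows.

The images of $j$ given boxes under $\pi$ are within $O(j^2/m)$, in total variation, of $j$ independent uniform boxes. Indeed, in both models the images are distinct and avoid the given boxes with probability $1-O(j^2/m)$, and by symmetry all such outcomes are equally likely.

We show that $\Pr(\pi\in RC)\to0$ along any sequence with $m\to\infty$. On passing to subsequences, there are three cases.

\smallskip
(i) \emph{$m-\lambda_1$ is bounded.} Fix a box in the second row. Its preimage under an element of $RC$ lies in the first $\lambda_2$ columns, which contain at most $2(m-\lambda_1)$ boxes. Its preimage under $\pi$ is uniform on $m-1$ boxes. So the probability is $O(1/m)$.

\smallskip
(ii) \emph{$m-\lambda_1\to\infty$, and $\lambda_1\ge\gamma m$ for some fixed $\gamma>0$.} For any fixed $j$, there are eventually $j$ disjoint pairs of boxes, each within a column. No element of $RC$ sends one of these pairs into the first row. So the probability is at most $(1-\gamma^2)^j+o(1)$, and $j$ is arbitrary.

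\smallskip
(iii) \emph{$\lambda_1=o(m)$.} Then $\ell\to\infty$ and $\ell=o(m)$. Fix $A>0$ and take $j=\lceil A\sqrt\ell\,\rceil$ boxes in the first column, so that $j^2=o(m)$. By Maclaurin's inequality, $j$ independent uniform boxes lie in distinct rows with probability at most $j!\binom\ell j\ell^{-j}\le\exp(-j(j-1)/2\ell)$. So the probability is at most $\exp(-A^2/2)+o(1)$, and $A$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem A(iii)]
Let $S'$ consist of the elements of $S$ having a cycle of even length. Their $\AAA_n$-classes are $\SSS_n$-classes, so $S'$ is normal in $\SSS_n$ and closed under inversion. The proportion of permutations with only odd cycles is the coefficient of $t^n$ in $(1+t)/\sqrt{1-t^2}$, which tends to $0$. Hence $S'$ has density at least $\e/4$ in $\SSS_n$ for large $n$. Choose $m_0\ge5$ so that the ratios in Lemma \ref{young} have absolute value at most $\e/4$ when $m\ge m_0$.

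Suppose $g\in\AAA_n$ moves exactly $m\ge m_0$ points, and let $\SSS_m$ be the symmetric group on those points. By restriction, each $\chi(g)/\chi(1)$ with $\chi\in\Irr(\SSS_n)$ is a weighted average of ratios $\psi(g)/\psi(1)$ with $\psi\in\Irr(\SSS_m)$. These equal $1$ for linear $\psi$, because $g$ is even, and are at least $-\e/4$ otherwise. Lemma \ref{mixing}(ii), applied in $\SSS_n$, gives $g\in S'S'$.

Suppose $g$ moves fewer than $m_0$ points. In a random permutation, the length of the cycle through $1$ is uniform on $\{1,\ldots,n\}$. So for large $n$, some element of $S'$ has a cycle of length $k\ge m_0$. After conjugation, this cycle lies on a set $\Delta$ containing all points moved by $g$. Let $z$ be the product of the other cycles. Every even permutation of a $k$-set is a product of two $k$-cycles \cite{B}, so $g=c_1c_2$ with $k$-cycles $c_1,c_2$ on $\Delta$. Then $g=(c_1z)(c_2z^{-1})\in S'S'$.
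\end{proof}

\section{Product results in classical groups}

\subsection{Notation}
Let $q$ be a power of the prime $p$. Put $F=\F_{q^2}$ and $\bar c=c^q$ in the unitary case, and $F=\F_q$ and $\bar c=c$ otherwise. A \emph{space} $V$ is a finite-dimensional $F$-vector space carrying no form (the linear case), a non-degenerate Hermitian or alternating form $B$, or a quadratic form $Q$ with non-degenerate polar form $B$. In particular, odd-dimensional orthogonal spaces occur only for odd $q$. We have $B(v,u)=\kappa\overline{B(u,v)}$, where $\kappa=-1$ in the symplectic case and $\kappa=1$ otherwise. A space is \emph{hyperbolic} if it is the direct sum of two totally singular subspaces. In the linear case, $\perp$ means direct sum, and every space counts as non-degenerate and hyperbolic.

Let $I(V)$ be the isometry group. Put $I^\circ(V)=I(V)$, except in the orthogonal case, where $I^\circ(V)$ is the subgroup of all $x$ such that $1-x$ has even rank; for odd $q$ this means $\det x=1$. Let $\Omega(V)$ be $\SL(V)$, $\SU(V)$, $\Sp(V)$, or the usual subgroup $\Omega$ of the orthogonal group. In large dimension, $I^\circ(V)/\Omega(V)$ is trivial or is detected by the determinant or the spinor norm, and has order at most $q+1$. If $U\subseteq V$ is non-degenerate of large dimension, extension by the identity gives
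\begin{equation}\label{cosets}
I^\circ(U)/\Omega(U)\cong I^\circ(V)/\Omega(V).
\end{equation}
See \cite{KL,T} for these standard facts. We call a linear map \emph{fixed-point-free} if $1$ is not an eigenvalue of it.

\subsection{Fixed-point-free isometries}
The first lemma uses Wall's parametrization of isometries by sesquilinear forms \cite{W}. We verify the part of it that we need.

\begin{lem}\label{wall}
Let $W_0$ be a space of dimension $r$, and let $h\in I^\circ(W_0)$. There are a space $P$ of dimension at most $2r$ and an isometry $a$ of $W_0\perp P$ such that $a$ and $(h\perp1_P)a$ are both fixed-point-free.
\end{lem}

\begin{proof}
In the linear case, take $P=W_0$ and $a(u,v)=(v,u+v)$.

Otherwise, let $P$ be hyperbolic of dimension $2r$, and put $W=W_0\perp P$. Call a sesquilinear form $\omega$ on a subspace of $W$ a \emph{splitting} if
$$\omega(u,v)+\kappa\overline{\omega(v,u)}=B(u,v),$$
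and also $\omega(u,u)=Q(u)$ in the orthogonal case. A splitting extends to any larger subspace. To adjoin a vector $v$, put $\omega(u,v)=0$ and $\omega(v,u)=B(v,u)$ for the old vectors $u$, and let $\omega(v,v)$ be $0$, $Q(v)$, or an element of trace $B(v,v)$, in the symplectic, orthogonal, or unitary case respectively.

A linear map $k=1-\phi$ of $W$ is an isometry exactly when
\begin{equation}\label{isometry}
B(u,\phi v)+B(\phi u,v)=B(\phi u,\phi v)\quad\text{and}\quad B(u,\phi u)=Q(\phi u)
\end{equation}
for all $u,v$, the second condition applying only in the orthogonal case. For an isometry $k$, it follows that $\ker\phi$ is orthogonal to $\im\,\phi$, and that
$$\omega_k(\phi u,w)=B(u,w)\qquad(u\in W,\ w\in\im\,\phi)$$
defines a splitting on $\im\,\phi$. Conversely, let $\omega$ be a non-degenerate splitting on $W$. The equation $\omega(\phi u,w)=B(u,w)$ defines an invertible map $\phi$ satisfying \eqref{isometry}. Thus $\omega=\omega_a$ for the fixed-point-free isometry $a=1-\phi$.

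Now let $k=h^{-1}\perp1_P$ and $R=\im(1-k)\subseteq W_0$. Choose a non-degenerate form $\gamma$ on $R$ which is symmetric in the symplectic case, skew-Hermitian in the unitary case, and alternating in the orthogonal case. In the last case this is possible because $\dim R$ is even. Then $\omega_k+\gamma$ is a splitting on $R$. Extend it to $W_0$, and let $A$ be its Gram matrix in some basis. Follow this basis by a hyperbolic basis $e_1,\ldots,e_r,f_1,\ldots,f_r$ of $P$. The matrix
$$\begin{pmatrix}A&I_r&I_r\\-\kappa I_r&0&I_r\\-\kappa I_r&0&0\end{pmatrix}$$
is invertible and defines a splitting on $W$. This splitting is therefore $\omega_a$ for a fixed-point-free isometry $a$.

If $u$ is fixed by $(h\perp1_P)a$, then $w:=(1-a)u=(1-k)u$ lies in $R$. For every $w'\in R$,
$$\gamma(w,w')=\omega_a(w,w')-\omega_k(w,w')=B(u,w')-B(u,w')=0.$$
Hence $w=0$, and so $u=0$.
\end{proof}

\subsection{Cyclic shifts}
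Let $W$ be a space and let $m$ be a positive multiple of $2p$. Let $L$ be either zero or, in the orthogonal case with $q$ odd, a space of dimension $1$. On the orthogonal sum $W^m\perp L$, define
$$\sigma(w_1,\ldots,w_m;\,l)=(w_m,w_1,\ldots,w_{m-1};\,l).$$
We let $I(W\perp L)$ act on the sum of $L$ and the first copy of $W$, fixing the other copies pointwise.

\begin{lem}\label{shift}
Let $b\in I(W\perp L)$, and suppose that $(1_W\perp\nu1_L)b$ is fixed-point-free for some sign $\nu$. Then the fixed space of $(b\sigma)^m$ is zero or isometric to $L$.
\end{lem}

\begin{proof}
If $L=0$, then $(b\sigma)^m=b\perp\cdots\perp b$, and we are done.

Suppose $L=\langle v\rangle$ and the fixed space $X$ of $(b\sigma)^m$ is non-zero. Over $\overline F$, let $u=(w_1,\ldots,w_m;\,cv)$ be any eigenvector of $b\sigma$ whose eigenvalue $\alpha$ satisfies $\alpha^m=1$. With $w=w_m$, the eigenvector equations read
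$$w_i=\alpha^{m-i}w,\qquad b(w+cv)=w+\alpha cv.$$
Since $b$ preserves $Q$, we have $\alpha^2c^2=c^2$. Since $w+cv\ne0$ is not fixed by $(1_W\perp\nu1_L)b$, we have $\nu\alpha c\ne c$. Thus $c\ne0$ and $\alpha=-\nu$.

So $b\sigma$ has just one eigenvalue on $X$, and it lies in $F$. The eigenspace is a line, because $c$ vanishes on no eigenvector. This line is isometric to $L$, because
$$Q(u)=mQ(w)+c^2Q(v)=c^2Q(v).$$
Its orthogonal complement in $X$ is $b\sigma$-invariant and has no eigenvector over $\overline F$, so is zero.
\end{proof}

\subsection{Cyclic tori}\label{tori}
Let $U=Y\oplus Y'$ be hyperbolic, with $Y$ and $Y'$ totally singular; in the linear case, take $Y=U$ and $Y'=0$. Identify $Y$ with an extension field $E$ of $F$. Each $t\in E^\times$ gives an element $z_t\in I^\circ(U)$, acting by multiplication on $Y$ and dually on $Y'$. It is fixed-point-free if $t\ne1$.

Let $N\colon E^\times\to F^\times$ be the norm. Then $z_t$ has determinant $N(t)$ in the linear case, determinant $N(t)^{1-q}$ in the unitary case, and spinor norm $N(t)$ modulo squares in the orthogonal case with $q$ odd. So, in large dimension, $E^\times\to I^\circ(U)/\Omega(U)$ is surjective, and $z_t\in\Omega(U)$ when $N(t)=1$.

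\begin{lem}\label{fill}
Fix $q$ and $m$. Let $U$ be a space of sufficiently large dimension, the dimension being even in the orthogonal case. Then each coset of $\Omega(U)$ in $I^\circ(U)$ contains an element $z$ such that $z^m$ is fixed-point-free.
\end{lem}

\begin{proof}
If $U$ is hyperbolic, then each coset contains $z_t$ for at least $|E^\times|/(q+1)>m$ values of $t$. At most $m$ of them satisfy $t^m=1$.

Otherwise $U$ is unitary of odd dimension or orthogonal of minus type. Fix an odd $j$ with $q^j\ge m$. Give $U_1=\F_{q^{2j}}$ the Hermitian form $\Tr_{\F_{q^{2j}}/\F_{q^2}}(uv^{q^j})$, respectively the quadratic form $\Tr_{\F_{q^j}/\F_q}(u^{q^j+1})$, which has minus type. Multiplication by an element of order $q^j+1$ lies in $I^\circ(U_1)$, and its $m$th power is fixed-point-free. Now write $U=U_1\perp U_2$ with $U_2$ hyperbolic, and apply \eqref{cosets} and the first case to $U_2$.
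\end{proof}

\section{Application to derangements}

\subsection{Results from the literature}
Every finite simple classical group is the quotient of some $\Omega(V)$ by its scalars. The \emph{support} $\supp(g)$ of $g\in\Omega(V)$ is the codimension of its largest eigenspace on $V\otimes\overline F$.

\begin{thm}[{\cite[Theorem 1.2.1]{LST1}}]\label{support}
If $\Omega(V)$ is quasisimple and $g\in\Omega(V)$, then
$$\rho(g)\le q^{-\sqrt{\supp(g)}/481}.$$
\end{thm}

\begin{thm}[Fulman--Guralnick]\label{FG}
There are absolute constants $\delta>0$ and $K\ge2$ with the following properties.
\begin{enumerate}[\rm(i)]
\item In every finite simple transitive permutation group, the derangements have density at least $\delta$.
\item Let $G$ be a simple classical group with $\dim V>K$, acting primitively, and suppose that $\cD(G)$ has density at most $1/2$. Then the preimage $H<\Omega(V)$ of a point stabilizer satisfies one of the following:
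\begin{enumerate}[\rm(a)]
\item $H$ stabilizes a non-zero proper subspace $Z$ of dimension at most $K$ or, in the linear case, of codimension at most $K$;
\item $V$ is symplectic, $q$ is even, and $H$ preserves a quadratic form with polar form $B$;
\item $H$ normalizes a field $M\subset\End_F(V)$ of prime degree $\ell$ over $F$.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 1.1]{FG3}. Part (ii) combines three results, each saying that the density of derangements tends to $1$. They concern actions on $k$-spaces with $k\le\frac12\dim V$ and $k\to\infty$ (\cite{FG2}, restated in \cite[\S2]{FG3}), irreducible imprimitive stabilizers \cite[Theorem 1.3]{FG3}, and the remaining irreducible stabilizers outside (b) and (c) \cite[Theorem 1.3]{FG1}.

In \cite{LST2}, case (c) is also removed by an appeal to \cite{FG3}. In the arXiv version of \cite{FG3}, the relevant statement for general classical groups over a fixed field counts only regular semisimple elements, so we treat (c) directly.

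\subsection{Reduction to bounded support}
We deduce Theorem B from the following statement.

\begin{prop}\label{bounded}
Fix $q$ and an integer $K\ge2$, and let $n=\dim V$ be sufficiently large. Suppose that $H<\Omega(V)$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)}, and that $g\in\Omega(V)$ has support at most $K$. Then there exists $x\in\Omega(V)$ such that neither $x$ nor $gx$ lies in a conjugate of $H$.
\end{prop}

\begin{proof}[Proof of Theorem B]
Enlarging the point stabilizer can only shrink $\cD=\cD(G)$, so we may assume that $G$ is primitive. The set $\cD$ is normal, is closed under inversion, and has density at least $\delta$. In particular $e\in\cD^2$. The theorem is clear for cyclic groups of odd prime order and follows from Theorem A(iii) for alternating groups. So let $G$ be of Lie type over $\F_q$.

By Lemma \ref{mixing}(ii), $\cD^2$ contains every $g$ with $\rho(g)\le\delta$. By Theorem \ref{gluck}, we may therefore assume that $q$ is bounded. As $|G|$ is large, $G$ is then classical and $\dim V$ is large. Enlarge $K$ to an integer with $2^{-\sqrt K/481}\le\delta$. By Theorem \ref{support}, it remains to consider the images in $G$ of elements $g\in\Omega(V)$ of support at most $K$.

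If $\cD$ has density greater than $1/2$, then $\cD^2=G$ by the pigeonhole principle. Otherwise Theorem \ref{FG}(ii) and Proposition \ref{bounded} apply, and the image of $g=(gx)x^{-1}$ is a product of two derangements.
\end{proof}

\subsection{Proof of Proposition \ref{bounded}}
Here ``bounded'' means bounded in terms of $q$ and $K$.

For $n>2K$, the element $g$ has a unique eigenvalue $\lambda$ whose eigenspace has dimension greater than $n/2$. By uniqueness, $\lambda\in F$. If there is a form, then $B$ cannot vanish on this eigenspace, so $\lambda\bar\lambda=1$. Hence $h=\lambda^{-1}g$ is an isometry, and $1-h$ has rank at most $K$.

There is an $h$-invariant decomposition
$$V=W_0\perp U_0,\qquad\dim W_0\le2K,\qquad h|_{U_0}=1.$$
If there is a form, take $W_0$ to be a non-degenerate subspace of dimension at most $2K$ containing $\im(1-h)$. In the linear case, let $W_0$ be the sum of $\im(1-h)$ and a complement to $\ker(1-h)$, and choose $U_0$ inside $\ker(1-h)$.

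\subsubsection{Subspace stabilizers}\label{subspace}
If $V$ is orthogonal of odd dimension, there are two isometry classes of one-dimensional orthogonal spaces; let $L$ be one which is not isometric to $Z$. In all other cases put $L=0$. Then
$$h|_{W_0}\perp\lambda1_L\in I^\circ(W_0\perp L).$$
Indeed, if $L\ne0$ then $\det h=\lambda=\pm1$, and if $L=0$ then $\lambda1_V$ and $h$ lie in $I^\circ(V)$. Apply Lemma \ref{wall} to this element. We obtain a space $W=W_0\perp P$ of bounded dimension and $a\in I(W\perp L)$ such that both $b=a$ and $b=ha$ satisfy the hypothesis of Lemma \ref{shift}. Here $h$ acts trivially on $P\perp L$.

Put $m=|\GL_K(F)|$, a bounded multiple of $2p$. For large $n$, the space $U_0$ contains a copy of $P\perp W^{m-1}\perp L$. We may therefore write
$$V=W^m\perp L\perp U,$$
with $W_0$ inside the first copy of $W$. The dimension of $U$ is large, and it is even in the orthogonal case.

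There is a sign $\mu$ with $\mu(a\sigma\perp1_U)\in I^\circ(V)$. If $L\ne0$, take $\mu=\det(a\sigma)$. If $L=0$, take $\mu=1$, noting that $a\sigma$ is fixed-point-free on a space of even dimension. By \eqref{cosets} and Lemma \ref{fill}, we can choose $z\in I^\circ(U)$ such that $z^m$ is fixed-point-free and
$$x=\mu(a\sigma\perp z)\in\Omega(V).$$
Then $gx=\lambda\mu(ha\sigma\perp z)$.

Suppose $x$ or $gx$ lies in a conjugate of $H$. Then $y=b\sigma\perp z$, for $b=a$ or $b=ha$, stabilizes a subspace $Z'$ in the $\Omega(V)$-orbit of $Z$. By Lemma \ref{shift}, the fixed space of $y^m$ is zero or isometric to $L$. If $\dim Z'\le K$, then $y^m$ fixes $Z'$ pointwise by the choice of $m$. This is impossible, since $Z'$ is neither zero nor isometric to $L$. Otherwise we are in the linear case and $Z'$ has codimension at most $K$. Then $y^m$ is trivial on $V/Z'$ and so has eigenvalue $1$, which is impossible since $L=0$.

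\subsubsection{Orthogonal subgroups of symplectic groups}
In case (b) we have $\lambda=1$. Construct $a$ and $V=W^m\perp U$ as in \S\ref{subspace}, with $L=0$. Choose a quadratic form $Q_U$ on $U$ with polar form $B$, of the type opposite to that of the form preserved by $H$. By Lemma \ref{fill}, $Q_U$ has a fixed-point-free isometry $z$. Put $x=a\sigma\perp z\in\Sp(V)$, so that $gx=ha\sigma\perp z$.

Let $b\in\{a,ha\}$ and $y=b\sigma\perp z$. Since $b$ is fixed-point-free, the splitting $\omega_b$ from the proof of Lemma \ref{wall} is defined on all of $W$. So $Q_b(w)=\omega_b(w,w)$ is a $b$-invariant quadratic form with polar form $B$. The sum of $m$ copies of $Q_b$ is preserved by $b\sigma$, and has plus type because $m$ is even. Adding $Q_U$, we obtain a $y$-invariant quadratic form on $V$ of the same type as $Q_U$.

This is the only $y$-invariant quadratic form with polar form $B$. Indeed, the difference of two such forms is the square of a $y$-invariant linear functional, and $y$ is fixed-point-free by Lemma \ref{shift}. Hence $y$ lies in no conjugate of $H$.

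\subsubsection{Extension field subgroups}
In case (c), the prime $\ell$ divides $n$. Choose a hyperbolic subspace $U=Y\oplus Y'$ of $U_0$, of codimension at most $4$, such that $\ell$ does not divide $d=\dim Y$. Write $V=W\perp U$, where $W\supseteq W_0$ has bounded dimension. In the notation of \S\ref{tori}, let $t$ generate the kernel of the norm on $E^\times$, and put
$$x=1_W\perp z_t\in\Omega(V),\qquad j=\ell(|F|-1),\qquad s=t^j.$$
For $y\in\{x,gx\}$, the power $y^j$ preserves $W$ and acts on $U$ as $z_s$.

For large $n$, the order of $s$ is at least $|F|^{d-2}/n>|E|^{1/2}+1$. Thus $s$ lies in no proper subfield of $E$, and no automorphism of $E$ sends $s$ to $s^{-1}$. Let $f$ be the minimal polynomial of $s$ over $F$. It has degree $d>\dim W$, so $f(y^j)$ is invertible on $W$. The eigenvalues of $z_s$ on $Y'$ are images of $s^{-1}$ under automorphisms of $E$, so $f(y^j)$ is also invertible on $Y'$. Consequently $\ker f(y^j)=Y$.

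If $y$ lies in a conjugate of $H$, then it normalizes a conjugate $M'$ of $M$. As $\mathrm{Gal}(M'/F)$ has order $\ell$, the element $y^j$ centralizes $M'$. But then $Y$ is a vector space over $M'$, so $\ell$ divides $d$, a contradiction.

This proves Proposition \ref{bounded}, and with it Theorem B. \qed

\end{document}
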